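\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathbb A}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ins}[1]{\underline{#1}}

\title{The conjecture on extremal pattern-free words\\ holds for two variables and fails for three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

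\maketitle

\begin{abstract}
A word is \emph{extremal $P$-free} if it avoids the pattern $P$ and every insertion of a single letter creates an instance of $P$. Grytczuk, Kordulewski and Niewiadomski conjectured that every avoidable pattern has only finitely many extremal words over a suitably large alphabet. We prove this for all patterns with at most two variables, and for almost all patterns with any fixed number of variables. For these patterns, large alphabets admit no extremal words at all. We then disprove the conjecture with three variables: the pattern $xyxxzx$ has infinitely many extremal words over every alphabet on which it is avoidable.
\end{abstract}

\section{Introduction}

A \emph{factor} of a word is a block of consecutive letters in it. A \emph{pattern} is a nonempty word whose letters are called \emph{variables}. An \emph{instance} of a pattern $P$ is a word $h(P)$, where the morphism $h$ replaces each variable by a nonempty word. A word is \emph{$P$-free} if none of its factors is an instance of $P$. The pattern is \emph{avoidable} if some finite alphabet admits infinitely many $P$-free words, and we write $\mu(P)$ for the least size of such an alphabet. The basic example is the square $xx$, for which Thue~\cite{Thue1906} proved that $\mu(xx)=3$. The avoidable patterns were characterised by Bean, Ehrenfeucht and McNulty~\cite{BEM} and by Zimin~\cite{Zimin}.

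Grytczuk, Kordulewski and Niewiadomski~\cite{GKN} proposed studying the words that avoid a pattern but have no room for one more letter.

\begin{definition}
An \emph{extension} of a word $W$ over an alphabet $\A$ is any word obtained by inserting one letter of $\A$ into $W$, possibly at one of its ends. We call $W$ \emph{extremal $P$-free} over $\A$ if $W$ is $P$-free and no extension of $W$ is $P$-free.
\end{definition}

They constructed infinitely many extremal square-free words over three letters. Mol, Rampersad and Shallit~\cite{MRS} did the same for overlap-free words over two letters. In both cases the alphabet is as small as possible. The following conjecture says that, for any avoidable pattern, such infinite families disappear once enough letters are available.

\begin{conjecture}[{\cite{GKN}, see also \cite[Conjecture~1.5]{TZ}}]\label{conj:main}
For every avoidable pattern $P$ there is an integer $k(P)$ such that there are only finitely many extremal $P$-free words over an alphabet of size $k(P)$.
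\end{conjecture}

Here it is understood that $k(P)\ge\mu(P)$, since a smaller alphabet has only finitely many $P$-free words in the first place.

A related construction is the sequence $N_0,N_1,\dots$ of \emph{$P$-nonchalant words} over a linearly ordered alphabet. It starts with the empty word. The word $N_{i+1}$ is the $P$-free extension of $N_i$ in which the new letter is as far to the right as possible and, subject to this, as small as possible. The sequence stops if it reaches an extremal word. Grytczuk, Kordulewski and Pawlik strengthened Conjecture~\ref{conj:main} as follows.

\begin{conjecture}[\cite{GKP}]\label{conj:strong}
Let $P$ be an avoidable pattern.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item There is no extremal $P$-free word over an alphabet of size $\mu(P)+1$.
\item Over any alphabet of size at least $\mu(P)$, the sequence of $P$-nonchalant words is infinite and converges to an infinite word.
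\end{enumerate}
\end{conjecture}

Ter-Saakov and Zhang~\cite{TZ} studied extremal words for a family of unavoidable patterns. Among avoidable patterns, progress on Conjecture~\ref{conj:main} has centred on the square. This case was proved by Hong and Zhang~\cite{HZ} with $17$ letters, and Hng and Rathke recently brought the number down to $5$.

\begin{theorem}[\cite{HR}]
Over an alphabet with at least $5$ letters, no square-free word is extremal, and the $xx$-nonchalant words converge to an infinite word.
\end{theorem}

We extend the counting method behind these results from squares to other patterns. Our first result proves Conjecture~\ref{conj:main} for two variables.

\begin{theorem}\label{thm:two}
For every avoidable pattern $P$ with at most two variables, there is an integer $k_0$ such that there is no extremal $P$-free word over any alphabet of size at least $k_0$.
\end{theorem}

Our second result proves it for almost all patterns. Call $P$ \emph{ample} if, for every variable $x$ of $P$, the word $xx$ has two disjoint occurrences in $P$, and so does $xyx$ for every other variable $y$ of $P$. An ample pattern contains a square, so it is avoidable.

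\begin{theorem}\label{thm:ample}
For every ample pattern $P$ there is an integer $k_0$ such that, over any alphabet of size at least $k_0$, there is no extremal $P$-free word and the $P$-nonchalant words converge to an infinite word. Among the $v^r$ patterns of length $r$ over $v$ variables, the proportion that are not ample is at most $2v^2\exp(-\lfloor r/6\rfloor/v^3)$.
\end{theorem}

Our third result shows that Theorem~\ref{thm:two} is best possible in the number of variables. It disproves Conjecture~\ref{conj:main} and both parts of Conjecture~\ref{conj:strong}.

\begin{theorem}\label{thm:three}
Let $P_0=xyxxzx$. Then $\mu(P_0)=3$. Over every alphabet of size at least $3$, there are infinitely many extremal $P_0$-free words, and the sequence of $P_0$-nonchalant words is finite.
\end{theorem}

\section{The proofs}

Our notation is close to that of~\cite{HR,HZ}. For a word $W$ of length $n$, we write $W[i]$ for its $i$th letter and $W[i,j]$ for $W[i]\cdots W[j]$. A factor occurs \emph{at position $i$} if it starts there. For $0\le b\le n$, \emph{gap $b$} is the place that has exactly $b$ letters to its left. An \emph{insertion} is a pair $(b,c)$ consisting of a gap and a letter, and $W+_bc$ is the corresponding extension. The length of an interval is the difference of its endpoints. Constants hidden by $O(\cdot)$ depend only on the pattern, and never on the word or the alphabet.

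\begin{definition}
Let $W$ be $P$-free. An insertion $(b,c)$ is \emph{$P$-completing} if $W+_bc$ is not $P$-free. It is \emph{trivial} if $c$ equals a letter of $W$ adjacent to gap $b$.
\end{definition}

If $W$ is extremal over $k$ letters, then each gap carries $k$ completing insertions. As in~\cite{HR,HZ}, we rule this out by bounding the average number per gap independently of $k$. The next three lemmas provide such bounds. In the second of them, the average is taken over a chosen set of gaps only.

\begin{lemma}\label{lem:doubled}
Suppose that $P$ has at most two variables and that each of them occurs at least twice. Then a $P$-free word of length $n\ge1$ has $O(n)$ $P$-completing insertions.
\end{lemma}

\begin{lemma}\label{lem:isolated}
Let $P=x^syx^t$ with $s\ge2$ and $s\ge t\ge0$. Then every nonempty $P$-free word has a nonempty set $B$ of gaps such that only $O(\abs B)$ insertions $(b,c)$ with $b\in B$ are $P$-completing.
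\end{lemma}

\begin{lemma}\label{lem:ample}
If $P$ is ample, then a $P$-free word of length $n\ge1$ has $O(n)$ $P$-completing insertions.
\end{lemma}

The last main lemma is the construction behind the counterexample.

\begin{lemma}\label{lem:ternary}
There are arbitrarily long extremal $P_0$-free words over $\{0,1,2\}$ which begin with $000111010222$.
\end{lemma}

We deduce the theorems first. Section~\ref{ssec:tools} then develops the counting tools, and Sections~\ref{ssec:doubled}--\ref{ssec:ternary} prove the four lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
An avoidable pattern has length at least $2$, so the empty word is not extremal. If every variable of $P$ occurs at least twice, then Lemma~\ref{lem:doubled} applies. Otherwise, after renaming the variables and possibly reversing $P$ and all words, we have $P=x^syx^t$ with $s\ge t\ge0$. The patterns $y$, $xy$ and $xyx$ are unavoidable, so $s\ge2$ and Lemma~\ref{lem:isolated} applies.

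In both cases there is a constant $C$ such that every nonempty $P$-free word has a gap with at most $C$ completing insertions. Any $k_0>C$ works.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ample}]
By Lemma~\ref{lem:ample}, there is a constant $C$ such that a $P$-free word of length $n\ge1$ has at most $Cn$ completing insertions. More than $n/2$ gaps satisfy $b\ge n/2$, so over at least $2C$ letters one of these gaps admits a $P$-free extension. Hence no word is extremal, and $N_{n+1}$ agrees with $N_n$ in its first $\lceil n/2\rceil$ letters. This gives convergence.

In a uniformly random pattern of length $r$, fix $2\lfloor r/6\rfloor$ disjoint blocks of length $3$ and divide them into two equal groups. The pattern is ample if each group contains all $v^2$ words $xyx$, where $x=y$ is allowed. This fails with probability at most $2v^2(1-v^{-3})^{\lfloor r/6\rfloor}$, which gives the stated bound.
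\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Cut a binary word of length $45$ into nine blocks of length $5$. The first four letters of each block contain one of $00$, $11$, $0101$, $1010$. Three blocks give the same square, and this yields an instance of $P_0$. Together with Lemma~\ref{lem:ternary}, this shows that $\mu(P_0)=3$.

Let $k\ge3$, let $W$ be a word from Lemma~\ref{lem:ternary}, and put
\[
W'=3^5\,4^5\cdots(k-1)^5\,W,
\]
where $c^5$ denotes five copies of the letter $c$. Suppose that $h(P_0)$ is a factor of $W'$. Since $W$ is $P_0$-free and $P_0$ begins with $x$, the word $h(x)$ contains a letter $c\ge3$. A factor $cd$ or $dc$ with $d\ne c$ occurs at most once in $W'$, so $h(x)$ is a power of $c$. Then $h(P_0)$ lies inside $c^5$, which is too short. Thus $W'$ is $P_0$-free.

Inserting a letter $c\ge3$ creates $c^6$, $cGc^5$ or $c^5Gc$ with $G$ nonempty, and each of these is an instance of $P_0$. Inserting $c\le2$ into the suffix $W$ creates an instance because $W$ is extremal. It remains to insert $c\le2$ further to the left. The word $cW$ has an instance $h(P_0)$ as a prefix, and $h(x)$ begins with $c$ and occurs three more times. In particular, $c$ occurs in $W$ outside the block $ccc$ of its prefix $000111010222$: otherwise $h(xxzx)$ would need three occurrences of $c$ within that block, the last two being non-adjacent. Such an occurrence lies after the block. So the inserted letter, the first two letters of the block and this later letter give an instance of $P_0$. Hence $W'$ is extremal over $\{0,\dots,k-1\}$.

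The argument for the letters $c\ge3$ also shows that $0^51^5\cdots(k-1)^5$ is extremal, and that the $P_0$-nonchalant words are exactly its prefixes.
\end{proof}

\subsection{Repeat-completing quadruples}\label{ssec:tools}

Let $P=p_1\cdots p_r$ with $r\ge2$, and let $W$ be a $P$-free word of length $n\ge1$. Every $r$th power of a nonempty word is an instance of $P$, so $W$ contains no such power. We use this in the following form.

\begin{observation}\label{obs:shifts}
If $\delta\ne\delta'$ and $W[i+\delta]=W[i+\delta']$ for $m$ consecutive integers $i$, then $m<r\abs{\delta-\delta'}$.
\end{observation}

\begin{proof}
The hypothesis gives a factor of length $m+\abs{\delta-\delta'}$ with period $\abs{\delta-\delta'}$.
\end{proof}

The method of~\cite{HR,HZ} records the square created by an insertion as a quadruple, proves that quadruples of the same sign and similar length are far apart, and sums over the lengths. We follow this plan with two changes. First, an instance of a general pattern has several length parameters, so we record only one repeated factor through the new letter. Second, $W$ may contain squares, so we use Observation~\ref{obs:shifts} in place of square-freeness.

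\begin{definition}
A quadruple $(j,\ell,b,c)$ is \emph{repeat-completing} in $W$ if there is a word $F_1cF_2$ of length $\ell$ such that $F_1$ ends at gap $b$ of $W$, $F_2$ starts at gap $b$ of $W$, and $F_1cF_2$ occurs in $W$ with the displayed letter $c$ at position $j$. Its \emph{sign} is $1$ if we can take $\abs{F_1}\ge\lfloor\ell/2\rfloor$. Otherwise $\abs{F_2}\ge\lfloor\ell/2\rfloor$ and its sign is $-1$. The quadruple is \emph{close} if $\abs{j-b}\le2r\ell$.
\end{definition}

A repeat-completing quadruple stays repeat-completing if $\ell$ is replaced by a smaller positive integer.

\begin{lemma}\label{lem:spacing}
Let $(j,\ell,b,c)$ and $(j',\ell,b',c')$ be repeat-completing quadruples of the same sign, where $(b,c)$ and $(b',c')$ are distinct nontrivial insertions. Then
\[
D:=\max\big(\abs{b-b'},\abs{j-j'}\big)>\frac{\ell}{9r}.
\]
\end{lemma}

\begin{proof}
Since $c=W[j]$ and $c'=W[j']$, we have $D\ge1$. Suppose that $\ell\ge9rD$, so that $g:=\lfloor\ell/2\rfloor\ge3rD$. We treat sign $1$, as the other sign follows by reversing $W$. Assume that $b\le b'$, and put $\delta=j-b-1$ and $\delta'=j'-b'-1$. Then
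\[
W[i]=W[i+\delta]\quad(b-g<i\le b),\qquad W[i]=W[i+\delta']\quad(b'-g<i\le b').
\]
If $\delta=\delta'$, then $b<b'$ because $D\ge1$. The second identity at $i=b+1$ gives $W[b+1]=W[j]=c$, so $(b,c)$ is trivial, a contradiction. If $\delta\ne\delta'$, then both identities hold for at least $g-D\ge2rD\ge r\abs{\delta-\delta'}$ consecutive integers $i$. This contradicts Observation~\ref{obs:shifts}.
\end{proof}

\begin{lemma}\label{lem:local}
Let $K,\ell\in\N$ and let $I,J$ be intervals of length at most $K\ell$. At most $2(9rK)^2$ nontrivial insertions $(b,c)$ with $b\in I$ have a repeat-completing quadruple $(j,\ell,b,c)$ with $j\in J$.
\end{lemma}

\begin{proof}
Choose one such quadruple for each insertion. Divide each of $I$ and $J$ into $9rK$ parts of length at most $\ell/(9r)$. By Lemma~\ref{lem:spacing}, the insertion is determined by the sign, the part containing $b$ and the part containing $j$.
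\end{proof}

\begin{lemma}\label{lem:close}
For $m\ge1$, only $O(m)$ insertions $(b,c)$ with $b\le m$ have a close quadruple $(j,\ell,b,c)$ with $\ell\le m$. In particular, only $O(n)$ insertions have a close quadruple.
\end{lemma}

\begin{proof}
Each gap has at most two trivial insertions. For a nontrivial insertion, let $L$ be the power of $2$ with $L\le\ell<2L$. Then $(j,L,b,c)$ is repeat-completing and $\abs{j-b}\le4rL$. Cover $[0,m]$ by at most $2m/L$ intervals of length $L$. By Lemma~\ref{lem:local} with $K=8r+1$, each interval accounts for $O(1)$ insertions with this value of $L$. Finally, $\sum_L2m/L\le4m$.
\end{proof}

We also need to know that a long factor can repeat nearby at only a few distances. Arguments of this kind are standard in the study of gapped repeats, see~\cite{CKK,GIIKM}.

\begin{lemma}\label{lem:distances}
Let $K,L\in\N$ and let $I$ be an interval of length at most $KL$. There are at most $(3rK)^2$ integers $\delta$ such that some factor of $W$ of length at least $L$ occurs at two positions $i,i+\delta\in I$.
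\end{lemma}

\begin{proof}
Choose one $i$ for each $\delta$, and divide $I$ into $3rK$ parts of length at most $L/(3r)$. If the bound fails, there are $\delta\ne\delta'$ such that $i,i'$ lie in one part and $i+\delta,i'+\delta'$ lie in one part. Then $r\abs{\delta-\delta'}\le2L/3$. However, $W[q+\delta]=W[q]=W[q+\delta']$ for at least $L-\abs{i-i'}\ge2L/3$ consecutive integers $q$. This contradicts Observation~\ref{obs:shifts}.
\end{proof}

Let $(b,c)$ be $P$-completing. Every instance of $P$ in $W+_bc$ contains the inserted letter. A \emph{completion} of $(b,c)$ is a triple $(h,a,u)$ such that $h(P)$ occurs at position $a$ of $W+_bc$ and the inserted letter lies in the $u$th block $h(p_u)$.

Call an index $u$ \emph{covered} if $P$ has a factor $FGF$ such that $u$ lies in one of the two copies of $F$ and every variable of $G$ occurs in $F$. Here $G$ may be empty.

\begin{observation}\label{obs:covered}
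If $(b,c)$ has a completion $(h,a,u)$ in which $u$ is covered by $FGF$, then it has a close quadruple with $\ell=\abs{h(F)}$.
\end{observation}

\begin{proof}
One copy of $h(F)$ contains the inserted letter, and the other is a factor of $W$. This gives a repeat-completing quadruple with $\abs{j-b}\le\abs{h(FG)}+1\le r\ell+1$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:doubled}}\label{ssec:doubled}

By Observation~\ref{obs:covered} and Lemma~\ref{lem:close}, it suffices to count the nontrivial insertions that have a completion $(h,a,u)$ with $u$ uncovered.

Say $p_u=x$. Every neighbour of $p_u$ is $y$, and $x$ occurs elsewhere in $P$. By reversal we may assume that it occurs before $u$. The nearest such occurrence is followed by $y$. If $u<r$, then $p_up_{u+1}=xy$ as well, so $u$ is covered with $F=xy$. Hence $u=r$. For the same reason, the suffix $yx$ of $P$ has no other occurrence. Therefore
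\[
P=x^sy^tx\qquad\text{with }s\ge1\text{ and }t\ge2.
\]

Put $X=h(x)$, $Y=h(y)$, $\ell=\abs X$ and $p=\abs Y$. The last block of $X^s$ gives a repeat-completing quadruple $(j,\ell,b,c)$, which is close if $p\le\ell$. If $X$ is a suffix of $Y$, then $h(P)$ ends in $XX$, and again there is a close quadruple. By Lemma~\ref{lem:close}, we may therefore assume that $\ell<p$ and that $X$ is not a suffix of $Y$.

Call a pair $(\sigma,p)$ an \emph{anchor} if $W[\sigma+1,\sigma+2p]$ is a square and $W[\sigma]\ne W[\sigma+p]$. Let $Y^t$ start at position $i$. As $X$ is not a suffix of $Y$, some $\sigma\in[i-\ell,i-1]$ satisfies $W[\sigma]\ne W[\sigma+p]$. For the largest such $\sigma$, the pair $(\sigma,p)$ is an anchor, because $t\ge2$. Moreover,
\[
\abs{j-\sigma}\le\ell\qquad\text{and}\qquad 0\le b-(\sigma+tp)\le2\ell.
\]
Fix the anchor and the power of two $L$ with $L\le\ell<2L$. Then $b$ and $j$ lie in fixed intervals of length $4L$, so Lemma~\ref{lem:local} leaves $O(1)$ insertions. Since $L<p$, each anchor accounts for $O(1+\log p)$ insertions.

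We now count the anchors with $R\le p<2R$, where $R\le n$ is a power of $2$. Cover the positions of $W$ by at most $2n/R$ sets of $R$ consecutive integers, and restrict $\sigma$ to one of these sets. A factor of length $p\ge R$ occurs at $\sigma+1$ and at $\sigma+1+p$, so Lemma~\ref{lem:distances} leaves $O(1)$ values of $p$. Each value has at most one $\sigma$ in the set, because an anchor $(\sigma,p)$ forces $W[\sigma']=W[\sigma'+p]$ for $\sigma<\sigma'\le\sigma+p$. So there are $O(n/R)$ such anchors. The number of remaining insertions is at most
\[
\sum_{R=1,2,4,\dots}O\!\left(\frac nR\,(1+\log R)\right)=O(n),
\]
as required. \qed

\subsection{Proof of Lemma~\ref{lem:isolated}}\label{ssec:isolated}

Let $W$ be $P$-free of length $n\ge1$. The indices of $x^s$ are covered with $F=x$, and so are those of $x^t$ when $t\ge2$. In each case below, we choose $B$ so that no completion at a gap of $B$ uses another index.

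\medskip\noindent\textbf{Case 1:} $t=0$. Let $B=\{0,\dots,n-1\}$. If a letter inserted at $b\in B$ lies in $h(y)$, then $h(x)^s$ is a factor of $W[1,b]$. It is followed in $W$ by at least one letter, so $W$ is not $P$-free. Hence every completion has a covered index, and Observation~\ref{obs:covered} and Lemma~\ref{lem:close} give the bound.

\medskip\noindent\textbf{Case 2:} $t=1$. If $W$ contains no $s$th power, then the inserted letter always lies in $h(x)^s$, and we let $B$ consist of all gaps. Otherwise, take the least $m$ such that $W[1,m]$ ends in a nonempty power $U^s$. Let $B$ consist of the gaps $b\le m/2$, so that $\abs B>m/2$.

Consider a completion at $b\in B$. The inserted letter lies in $h(x)^s$, because $W[1,b]$ contains no $s$th power. We claim that $\abs{h(x)}\le m$. If not, the first block $h(x)$ contains positions $b+1,\dots,m+1$ of $W+_bc$. Since $b\le m-\abs U$, these positions include the inserted letter and the last copy of $U$ in $U^s$. Hence $U$ is also a factor of the final block $h(x)$. That block lies in $W$ and starts after position $m+1$ of $W$. So $W$ has a factor $U^sGU$ with $G$ nonempty, a contradiction.

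Every completing insertion at a gap of $B$ therefore has a close quadruple with $\ell\le m$. By Lemma~\ref{lem:close}, there are $O(m)=O(\abs B)$ of them.

\medskip\noindent\textbf{Case 3:} $t\ge2$. Call gap $b$ \emph{central with period $q$} if some word $V$ of length $q\ge1$ is such that $V^s$ ends at gap $b$ and $V^t$ starts there. If the inserted letter lies in $h(y)$, then it is the whole of $h(y)$, since otherwise deleting it leaves an instance of $P$ in $W$. In that case the gap is central. Let $B$ be the set of gaps that are not central. By Observation~\ref{obs:covered} and Lemma~\ref{lem:close}, it suffices to show that $\abs B\ge(n+1)/2$.

We first show that gap $b$ is not central if $W[1,b]$ ends in a nonempty power $U^{s+1}$. Suppose that it is central, with $V$ as above. If $\abs V\le\abs U$, then $V^s$ is a suffix of $U^s$, so $W$ contains $V^sUV^t$. If $\abs V>\abs U$, note that both $U^t$ and $V^t$ are suffixes of $W[1,b]$, since $t\le s$. Thus $V^t=GU^t$ with $G$ nonempty, and $W$ contains $U^sGU^t$. Both outcomes are instances of $P$, a contradiction.

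If $b$ is central with period $q$, then an $(s+1)$th power ends at each of the gaps $b+q,\dots,b+2q$, because $t\ge2$. So more than half of the gaps in $[b,b+2q]$ belong to $B$. Apply this to the first central gap, then to the first central gap beyond the resulting interval, and so on. We obtain disjoint intervals that contain all central gaps. Hence at least half of all gaps belong to $B$. \qed

\subsection{Proof of Lemma~\ref{lem:ample}}\label{ssec:ample}

Choose a completion $(h,a,u)$ for each nontrivial completing insertion. Let $y$ be a variable whose image is longest, and let $L$ be the power of $2$ with $L\le\abs{h(y)}<2L$. We have $L\le n$ and $a\le n$. For each $L$, cover $\{1,\dots,n\}$ by at most $2n/L$ sets of $L$ consecutive integers. Since $\sum_L2n/L\le4n$, it suffices to show that $O(1)$ insertions remain once we fix $u$, $y$, $L$ and the set containing $a$.

As $P$ is ample, we can fix an occurrence of $yy$ in $P$ that misses the index $u$. For every variable $z\ne y$, we likewise fix an occurrence of $yzy$ that misses $u$. The images of these occurrences are factors of $W$, and they lie in a fixed interval of length $(2r+2)L$. They show that $h(y)$ repeats at the distances $\abs{h(y)}$ and $\abs{h(y)}+\abs{h(z)}$. By Lemma~\ref{lem:distances}, each of these distances takes $O(1)$ values. We may therefore also fix the length of the image of every variable. Put $x=p_u$, $\ell=\abs{h(x)}$ and $p=\abs{h(y)}$.

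\begin{claim}\label{claim:start}
Any two of the remaining completions $(h,a,u)$ and $(h',a',u)$ satisfy $\abs{a-a'}<(r+1)\ell$.
\end{claim}

\begin{proof}
Let $d=a'-a\ge0$, and note that $d<L\le p$. We may assume that $d>\ell$, and so $x\ne y$. In the first completion, let the images of the fixed occurrences of $yy$ and $yxy$ start at positions $a+\alpha$ and $a+\beta$ of $W$. In the second they start at $a'+\alpha$ and $a'+\beta$, because $u$ and all lengths are fixed.

Let $0\le i<d-\ell$. Comparing the second copies of $h(y)$ in $h(yxy)$ and $h(yy)$ gives
\[
W[a+\beta+p+\ell+i]=W[a+\alpha+p+i].
\]
The position on the left equals $a'+\beta+(p+\ell+i-d)$, and $0\le p+\ell+i-d<p$. Comparing the first copies of $h'(y)$ in $h'(yxy)$ and $h'(yy)$ therefore gives
\[
W[a+\beta+p+\ell+i]=W[a+\alpha+p+\ell+i].
\]
The two right-hand sides agree for $d-\ell$ consecutive values of $i$. Observation~\ref{obs:shifts} yields $d-\ell<r\ell$.
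\end{proof}

Fix an index $u'\ne u$ with $p_{u'}=x$. For each remaining insertion, the block $h(p_{u'})$ gives a repeat-completing quadruple $(j,\ell,b,c)$. By Claim~\ref{claim:start}, both $b$ and $j$ lie in fixed intervals of length $(r+2)\ell$. Lemma~\ref{lem:local} now leaves $O(1)$ insertions. \qed

\subsection{Proof of Lemma~\ref{lem:ternary}}\label{ssec:ternary}

Case~2 of Section~\ref{ssec:isolated} suggests where to look for a counterexample. For the pattern $xxyx$, one square $UU$ forbids $U$ further to its right, and so it can block insertions arbitrarily far away. We escaped this by working at the left end of the word. The pattern $P_0$ allows such prohibitions in both directions.

As in~\cite{GKN,MRS}, we take a long middle part and cap it at both ends. Here the left cap will forbid $0102$ and the right cap will forbid $0212$.

For a word $U$ over $\{0,1,2\}$, let $U^*$ be obtained by reversing $U$ and exchanging the letters $0$ and $2$. The reversal of $P_0$ is $P_0$ with $y$ and $z$ exchanged, so this operation preserves $P_0$-freeness. A \emph{$U$-trap} is a factor $UGUU$ with $U$ and $G$ nonempty. Thus an instance of $P_0$ consists of a $U$-trap, at least one further letter, and another copy of $U$.

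The left cap is the following word $\Lambda$ of length $54$, shown with its positions:
\[
\Lambda=\underbrace{000}_{1\text{--}3}\ \underbrace{111}_{4\text{--}6}\ \underbrace{010}_{7\text{--}9}\ \underbrace{222}_{10\text{--}12}\ \underbrace{(0201)^3}_{13\text{--}24}\ \underbrace{212102}_{25\text{--}30}\ \underbrace{(012021)^3}_{31\text{--}48}\ \underbrace{012102}_{49\text{--}54}.
\]
Put $H=\Lambda[41,54]=21012021012102$ and $M=\Lambda[40,46]=0210120$. Then $H^*=02101210201210$ and $M^*=2012102$.

The middle part comes from the fixed point
\[
\mathbf v=012021012102\,012021020121\,012021012102\,012101202102\cdots
\]
of the morphism $0\mapsto012$, $1\mapsto02$, $2\mapsto1$. By a classical result of Thue~\cite{Thue1912} (see~\cite{Berstel}), $\mathbf v$ is square-free and contains neither $010$ nor $212$. The morphism is primitive, so every factor of $\mathbf v$ occurs infinitely often.

The word $M$ does not occur in $\mathbf v$. Indeed, $M$ cannot be followed by $1$, because the letter after that would create $010$, $11$ or $012012$. So it is followed by $2$, then by $1$ to avoid $2020$, and then by $0$ to avoid $212$. By the mirror argument, an occurrence far from the start is preceded by $012$. But $012M210$ begins with $(012021)^2$. Exchanging $0$ and $2$ in this argument shows that $M^*$ does not occur either.

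The words $H$ and $H^*$ occur in $\mathbf v$ at positions $23$ and $28$. Hence there are arbitrarily long words $V$ with the following property:
\begin{equation}\label{eq:V}
\begin{gathered}
\text{$V$ is square-free, contains none of $010$, $212$, $M$, $M^*$,}\\
\text{begins with $H$, ends with $H^*$, and has length at least $200$.}
\end{gathered}
\end{equation}
For any such $V$, let
\[
W=\Lambda[1,40]\;V\;\Lambda[1,40]^*\qquad\text{and}\qquad n=\abs W.
\]
Then $W$ begins with $\Lambda$ and ends with $\Lambda^*$. Every factor of $W$ of length at most $14$ lies within $\Lambda$, $V$ or $\Lambda^*$. Since $V^*$ also satisfies~\eqref{eq:V}, the word $W^*$ has the same form as $W$, and we use this symmetry below. We show that $W$ is extremal $P_0$-free.

\begin{claim}\label{claim:ends}
Every square in $W$ lies within the first $51$ or the last $51$ letters.
\end{claim}

\begin{proof}
No square lies within $V$. By symmetry, it suffices to rule out a square that starts at position at most $40$ and ends at position at least $52$. The word $M^*$ does not occur in $\Lambda$, so $M$ does not occur in $\Lambda^*$. Hence $W[40,46]$ is the last occurrence of $M$ in $W$, and it cannot lie in the first half of the square. The second half therefore contains $W[48,52]=10121$. This is impossible, because $10121$ has no earlier occurrence.
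\end{proof}

\begin{claim}\label{claim:squares}
Every square $UU$ in $\Lambda[1,51]$ lies in one of the following intervals, with $\abs U$ as indicated.
\[
\begin{array}{c|cccccccc}
\text{interval}&[1,3]&[4,6]&[10,12]&[6,9]&[12,15]&[24,28]&[13,24]&[31,51]\\\hline
\abs U&1&1&1&2&2&2&4&6
\end{array}
\]
\end{claim}

\begin{proof}
Equal adjacent letters occur only in the blocks $000$, $111$ and $222$, which settles $\abs U=1$. Let $\abs U\ge2$. Then $U$ has no equal adjacent letters. Such a pair cannot straddle the middle of $UU$ either, since the third letter of its block would create a pair inside one half. So $UU$ lies in $\Lambda[6,10]=10102$ or in $\Lambda[12,51]$.

In $\Lambda[1,51]$, the word $212$ occurs only at position $25$, and $121$ occurs only at positions $24$ and $26$. A square containing $212$ must have its middle inside that factor. If $\abs U\ge3$, then $U$ begins or ends with $121$, which is impossible. So such a square lies in $[24,28]$. All other squares in $\Lambda[12,51]$ lie in
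\[
\Lambda[12,26]=2(0201)^321\qquad\text{or}\qquad\Lambda[26,51]=12102(012021)^3012.
\]
Inspecting these two words gives the remaining entries.
\end{proof}

\begin{claim}\label{claim:free}
The word $W$ is $P_0$-free.
\end{claim}

\begin{proof}
Suppose that $W$ contains $h(P_0)$, and let $U=h(x)$. By Claim~\ref{claim:ends} and symmetry, we may assume that the square $UU$ lies in one of the intervals of Claim~\ref{claim:squares}.

Suppose first that $U\ne0102$. Then no occurrence of $U$ starts before that interval. For $\abs U\le4$ this can be read off from $\Lambda$. For $\abs U=6$, the word $U$ is a cyclic shift of $012021$. It contains $120$ or $021$, which first occur at positions $32$ and $34$, and it does not contain $\Lambda[30,32]=201$.

The whole $U$-trap therefore lies in the interval. For $\abs U\le4$ this is impossible, because the interval has at most $3\abs U$ letters. For $\abs U=6$, the occurrences of $U$ in the interval are a multiple of $6$ apart. A trap then needs at least $24$ letters, and the interval has only $21$.

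Hence $U=0102$, and the square occupies positions $15$ to $22$. In $\Lambda$, the word $010$ occurs only at positions $7$, $15$ and $19$. It does not occur in $V$. Finally, $0102$ does not occur in $\Lambda^*$, because $(0102)^*=0212$ does not occur in $\Lambda$. So there is no final copy of $U$, a contradiction.
\end{proof}

\begin{claim}\label{claim:extremal}
Every insertion $(b,c)$ with $c\in\{0,1,2\}$ is $P_0$-completing in $W$.
\end{claim}

\begin{proof}
By symmetry we may assume that $b\le n/2$. Let $\mathcal U$ consist of $021012$ and all nonempty words over $\{0,1,2\}$ with no repeated letter. Each of the following outcomes gives an instance of $P_0$.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} The extension has a $U$-trap with $U\in\mathcal U$ within its first $n/2+20$ letters.
\item\label{R2} The inserted letter lies in a factor $0212$.
\item\label{R3} We have $b\ge27$ and the inserted letter lies in a factor $0102$.
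\end{enumerate}
For~\ref{R1}, note that $\Lambda$ contains $012102$ and all six permutations of $012$, so every member of $\mathcal U$ occurs in $\Lambda^*$. For~\ref{R3}, use the $0102$-trap $\Lambda[7,22]$. For~\ref{R2}, use the image of this trap in $\Lambda^*$.

A trivial insertion creates either $cccc$ or a factor $cc$ to the right of the block $ccc$ of $\Lambda$. This gives a $c$-trap. From now on let the insertion be nontrivial. For $b\ge12$ the two neighbours of the gap differ, so $c$ is determined by $b$.

The next table covers $b\le26$ and $b\in\{28,30\}$. The inserted letter is underlined, and all positions refer to $W$. Every row gives~\ref{R1} or~\ref{R2}.
\begin{center}
\begin{tabular}{l|l}
insertion & outcome\\\hline
$c=1$, $b\le2$; or $c=2$, $b\le8$ & $\ins c$ before the block $ccc$, giving a $c$-trap\\
$(4,0)$, $(10,0)$, $(10,1)$ & the trap $1\ins011$ or $2\ins c22$\\
$(5,0)$ & the trap $01\cdot1\cdot\ins0101$\\
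$(11,0)$ & the trap $02\cdot2\cdot\ins0202$\\
$(9,1)$, $(11,1)$; or $12\le b\le22$ & $12$ or $21$ before position $23$, with $\Lambda[24,28]=12121$\\
$b=23,24$ & $0\ins212$ or $\ins0212$\\
$b=25$ & $2012\ins01$ at position $22$, with $201$ at position $14$\\
$b=26$ & $1\ins02102$ at position $26$, with $102$ at position $8$\\
$b=28$ & $\ins2020$, with $20$ at position $12$\\
$b=30$ & the trap $02\ins1(012021)^3012=(021012)^4$
\end{tabular}
\end{center}

Now let $b\ge27$ and $b\notin\{28,30\}$. By~\eqref{eq:V} and Claims~\ref{claim:ends} and~\ref{claim:squares}, the word $W[26,b+4]$ contains no square of length at most $6$. It also contains neither $010$ nor $212$. These facts force the neighbouring letters in the six cases for $W[b]W[b+1]$.

\smallskip\noindent\textbf{Case $01$.} The next letter is $2$. We obtain $0\ins212$, so~\ref{R2} holds.

\smallskip\noindent\textbf{Case $12$.} The previous letter is $0$. We obtain $01\ins02$, so~\ref{R3} holds.

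\smallskip\noindent\textbf{Case $21$.} The next two letters are $02$ or $01$. We obtain $\ins0102$ or $\ins0101$. The first gives~\ref{R3}. The second gives~\ref{R1}, since $01$ occurs at position $3$.

\smallskip\noindent\textbf{Case $10$.} Here $b\ge36$, and the previous two letters are $02$ or $12$. We obtain $021\ins2$ or $121\ins2$. The first gives~\ref{R2}. The second gives~\ref{R1}, since $12$ occurs at position $24$.

\smallskip\noindent\textbf{Case $02$.} Here $b=29$ or $b\ge34$. If the pair were both preceded and followed by $1$, then it would lie in the square $210210$. So it is followed by $0$ or preceded by $2$. In the first event it is followed by $012$, and we obtain $0\ins12012$. This is what happens for $b=29$. In the second event it is preceded by $012$, and we obtain $0120\ins12$. Thus the square $012012$ starts at position at least $29$. Since $012$ occurs at position $23$, we have~\ref{R1}.

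\smallskip\noindent\textbf{Case $20$.} Here $b=33$ or $b\ge39$. Exchanging $0$ and $2$ in the previous argument gives $2\ins10210$ or $2102\ins10$, and the first of these occurs for $b=33$. Thus the square $210210$ starts at position at least $33$. Since $210$ occurs at position $27$, we have~\ref{R1}.
\end{proof}

Claims~\ref{claim:free} and~\ref{claim:extremal} show that $W$ is extremal $P_0$-free. As $V$ can be arbitrarily long, Lemma~\ref{lem:ternary} follows. \qed

\section{Concluding remarks}

Theorems~\ref{thm:two} and~\ref{thm:three} show that three is the least number of variables in a counterexample to Conjecture~\ref{conj:main}, and Theorem~\ref{thm:ample} shows that counterexamples are rare. We have not tried to optimise $k_0$. In particular, we do not decide Conjecture~\ref{conj:strong}(i) for two variables, which includes the open case of square-free words over four letters.

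We have used the standard notion of an instance, as in~\cite{BEM,TZ}, in which different variables may have the same image. The definition in~\cite{GKP} is worded so that the images must differ. Conjecture~\ref{conj:strong} fails under that wording too: the argument in the proof of Theorem~\ref{thm:three} then shows that $0^81^8\cdots(k-1)^8$ is extremal and is the last $P_0$-nonchalant word.

Our counterexample depends on the two variables of $P_0$ that occur only once. This leaves the following question.

\begin{question}
Does Conjecture~\ref{conj:main} hold for every pattern in which each variable occurs at least twice?
\end{question}

\end{document}
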